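# Model Checking the Interval Temporal Logic HS over Interval-Based Systems: An Elementary Upper Bound and a Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking (MC) for Halpern and Shoham's logic HS is usually studied under assumptions that derive the labels of an interval from the states it contains. We study MC, under the trace-based semantics, for systems whose intervals carry labels of their own. We prove that MC for full HS with regular expressions is in 2EXPTIME for systems of bounded clique-width, and in EXPSPACE for systems of bounded linear clique-width. Executions may be infinite and, in the absence of regular expressions, time may be any countable linear order. We then classify the systems whose labelled intervals are actions with a duration. For every infinite MSO-definable class of finite action patterns, MC is EXPSPACE-complete if the pathwidth is bounded, 2EXPTIME-complete if only the treewidth is bounded, and undecidable otherwise.

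## 1 Introduction

Halpern and Shoham's logic HS [10] evaluates formulas over intervals of time, using modalities for Allen's relations [1]. An interval may have properties that its points do not determine, such as being the duration of an action. With unrestricted labels of this kind, satisfiability is undecidable [10]. Work on model checking (MC) has therefore derived interval labels from state labels, either by the *homogeneity* assumption [15] or by regular expressions [12, 3].

Bozzelli, Molinari, Montanari, and Peron [3] proved that MC with regular expressions is $\mathbf{AEXP_{pol}}$-complete for two maximal fragments of HS. They proposed three further problems: the complexity of the full logic, MC of recursive programs, and system models in which intervals are primitive. They regarded the last as the precondition for a general theory of interval-based MC.

There has been progress on the first two problems. Della Monica, Montanari, Puppis, and Sala [9] proved that finite satisfiability of the fragment BE is EXPSPACE-complete under homogeneity, matching the lower bound of [5]. Bozzelli, Montanari, and Peron [6] proved that MC of visibly pushdown systems is decidable for an extension of HS. To our knowledge, no elementary upper bound has been published for full HS, even for finite-state systems under homogeneity.

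We address all three problems under the *trace-based* semantics [4], in which a formula is evaluated inside one execution. For BE this agrees with the state-based semantics of [3]. For the modalities that extend an interval the two semantics differ, and our results concern the trace-based one.

Our first result (Theorem 8) is an elementary MC procedure for full HS with arbitrary interval labels. It applies to every system given by a tree automaton that generates executions of bounded width. Our second result (Theorem 5) gives the exact complexity for systems of actions. Table 1 lists some consequences.

| Executions | MC for full HS with regular expressions |
|---|---|
| Paths of a finite Kripke structure | EXPSPACE-complete |
| A fixed bound on simultaneously open actions | EXPSPACE-complete |
| Calls and returns (one stack) | 2EXPTIME-complete |
| A fixed number of stacks and phases | 2EXPTIME-complete |
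| Any actions of unbounded treewidth | undecidable |
| Arbitrary interval labels of bounded width | in 2EXPTIME |

*Table 1: Complexity under the trace-based semantics.*

The upper bounds rest on an *exponential-width property*: labelling an execution with the truth values of all subformulas increases its width by only one exponential. The closest antecedent is the normal form of [9], which exploits the limited freedom of overlapping intervals in homogeneous finite words.

Interpreting executions in trees is an established method, for which see Madhusudan and Parlato [13] and Bollig and Gastin [2]. Applied to HS through a translation into monadic second-order logic (MSO), it gives only a non-elementary bound. Undecidability beyond bounded width was proved for variants of MSO by Seese [18] and by Courcelle and Oum [8]. Their arguments recognize grids using set quantifiers, which HS lacks. We also use Venema's view of HS as a two-dimensional logic [20].

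Section 2 defines the logic and the systems. Section 3 proves the exponential-width property, and Section 4 derives the upper bounds. Sections 5 and 6 prove hardness and undecidability.

## 2 Preliminaries

### 2.1 The logic HS

An *interval model* over a finite set $P$ of letters consists of a countable linear order $(T,\le)$ with at least two points, together with a set of letters for each interval $[x,y]$, $x\le y$. A *point letter* holds only on intervals $[x,x]$. The model is *locally finite* if all its intervals are finite.

As in [3], regular expressions $r$ are built from propositional formulas over $P$. A finite interval $[x,y]$ satisfies $r$ if the sequence of labels of $[x,x],\dots,[y,y]$ matches $r$. Thus $p\cdot p^*$ is the homogeneous reading of $p$. Regular expressions are allowed only over locally finite models. We fix for each $r$ an NFA with at most $2|r|$ states, whose transitions are labelled by propositional formulas.

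The formulas of HS are
$$\psi::=p\mid r\mid\neg\psi\mid\psi\wedge\psi\mid\langle X\rangle\psi\mid\langle X\rangle^{=}\psi,\qquad X\in\{B,E,\overline B,\overline E\}.$$
We identify $\psi$ with the relation consisting of the pairs $x\le y$ such that $[x,y]$ satisfies $\psi$. Writing $;$ for composition of relations, the modalities are defined by
$$\langle B\rangle\psi=\psi\,;<,\qquad \langle E\rangle\psi={<}\,;\psi,\qquad \langle\overline B\rangle\psi={\le}\cap(\psi\,;>),\qquad \langle\overline E\rangle\psi={\le}\cap({>}\,;\psi).$$
The reflexive modalities $\langle X\rangle^=$ use $\le,\ge$ in place of $<,>$.

Put $pt=\neg\langle B\rangle\top$. All other Allen modalities can be defined without duplicating their argument. For example, $\langle A\rangle\psi=\langle E\rangle^=(pt\wedge\langle\overline B\rangle^=\psi)$. The formula $\langle G\rangle\psi=\langle\overline E\rangle^=\langle\overline B\rangle^=\langle E\rangle^=\langle B\rangle^=\psi$ says that $\psi$ holds on some interval. The size $|\psi|$ is the number of symbols of $\psi$.

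### 2.2 Codes and interval systems

A *tree* is a rooted, possibly infinite binary tree in which every node is a leaf, or has two children and a leaf among its descendants. The root is not a leaf. A *comb* is a tree in which every left child is a leaf.

An *arc* is an edge with a direction. For an arc $e=(u,v)$, let $\bar e=(v,u)$, and let $T_e$ be the set of leaves on the side of $u$. The arc $(w,u)$ *feeds* $(u,v)$ if $w\ne v$.

**Definition 1 (Code).** Let $\sigma$ be a finite set of binary relation symbols. A *$k$-code* on a tree assigns:

- a set $\lambda(x)\subseteq\sigma$ to each leaf $x$;
- a map $h_{e,e'}:[1,k]\to[1,k]$ to each pair of arcs such that $e$ feeds $e'$;
- a table $t_e:[1,k]^2\to2^\sigma$ to each arc $e$.

The *colour* $c_e(x)$ of $x\in T_e$ is $1$ if $e$ leaves $x$, and is propagated by $c_{e'}(x)=h_{e,e'}(c_e(x))$. The code *represents* a $\sigma$-structure on the leaves if $R(x,x)\Leftrightarrow R\in\lambda(x)$ and
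$$R(x,y)\iff R\in t_e(c_e(x),c_{\bar e}(y))\qquad\text{for all } e,\ x\in T_e,\ y\in T_{\bar e}.$$

Storing these data at the nodes makes a code a tree over a finite alphabet. Call $x,x'\in T_e$ *$e$-equivalent* if $R(x,y)\Leftrightarrow R(x',y)$ and $R(y,x)\Leftrightarrow R(y,x')$ for all $R\in\sigma$ and $y\in T_{\bar e}$.

**Proposition 2.** A structure on the leaves of a tree has a $k$-code on that tree iff every arc $e$ has at most $k$ classes of $e$-equivalence.

*Proof.* Points of the same colour are equivalent. Conversely, use the classes as colours. If $e$ feeds $e'$, then $T_{\bar e'}\subseteq T_{\bar e}$, so $e$-equivalent points are $e'$-equivalent. This defines $h_{e,e'}$. The tables are defined by the structure. ∎

The *width* of a structure is the least $k$ for which it has a $k$-code. This is the usual description of clique-width by cuts (cf. [16]), and combs correspond to linear clique-width. We use only the definition just given.

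**Definition 3 (Interval system).** An *interval system* $\mathcal S$ of width $k\ge2$ is a nondeterministic parity tree automaton over $k$-codes with signature $\{\le\}\cup P$. Its *executions* are the interval models represented by accepted codes. It is *linear* if it accepts only combs. We write $\mathcal S\models\varphi$ if $\varphi$ holds on every interval of every execution.

To test initial intervals only, use $\neg\langle\overline E\rangle\top\to\varphi$.

The represented structure is MSO-definable in its code. By Rabin's theorem [19], every MSO-definable class of interval models of bounded width is therefore the set of executions of an interval system. The paths of a finite Kripke structure form a linear system of width 2 and polynomial size: hang the points on a comb in temporal order.

### 2.3 Systems of actions

**Definition 4 (Discipline).** A *frame* is an order $[1,\ell]$, $\ell\ge2$, with a set $act$ of pairs $x<y$, called *actions*, such that each point belongs to at most one action. The *graph* of the frame has as edges the actions and the *steps* $\{x,x+1\}$. A *discipline* is an infinite class of frames.

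Let $\mathcal K$ be a finite Kripke structure with a set of initial states. A *$\mathcal D$-execution* of $\mathcal K$ consists of a frame $[1,\ell]$ of the discipline $\mathcal D$ and an initial path $s_1\cdots s_\ell$. Point $x$ receives the labels of $s_x$ as point letters, and the letter $act$ holds on the actions. The problem $\mathrm{MC}(\mathcal D)$ asks, given $\mathcal K$ and $\varphi$, whether $\varphi$ holds on $[1,\ell]$ in every $\mathcal D$-execution.

Constraints on the endpoints of actions, such as agreement of the symbols pushed and popped, are expressible in HS and can be made a premise of $\varphi$. The treewidth and pathwidth of a frame are those of its graph.

**Theorem 5 (Trichotomy).** Let $\mathcal D$ be an MSO-definable discipline.

1. If $\mathcal D$ has bounded pathwidth, then $\mathrm{MC}(\mathcal D)$ is EXPSPACE-complete.
2. If $\mathcal D$ has bounded treewidth and unbounded pathwidth, then $\mathrm{MC}(\mathcal D)$ is 2EXPTIME-complete.
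3. If $\mathcal D$ has unbounded treewidth, then $\mathrm{MC}(\mathcal D)$ is undecidable.

The theorem follows from Corollary 11 and Theorems 12 and 14. Non-crossing actions fall under case 2, and so do the executions of a fixed number of stacks with a fixed bound on phases, which have bounded treewidth [13].

## 3 Exponential-width property for HS

Fix a partition of $T$ into non-empty sets $X$ and $Y$. For a relation $R\subseteq T^2$, the *row* of $x\in X$ is $\{y\in Y\mid R(x,y)\}$, and the *column* of $y\in Y$ is $\{x\in X\mid R(x,y)\}$. Let $\delta(R)$ be the larger of the number of distinct rows and the number of distinct columns.

Complementation preserves $\delta$, and $\delta(R\cap R')\le\delta(R)\delta(R')$. An arbitrary composition may increase $\delta$ exponentially. Composition with the order increases it only additively.

**Lemma 6.** If $\delta(\le)\le k$ and $\lhd\in\{<,\le,>,\ge\}$, then $\delta(R\,;\lhd)$ and $\delta(\lhd\,;R)$ are at most $\delta(R)+k+1$.

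*Proof.* On $X\times Y$, the relation $\lhd$ coincides with $\le$ or with its complement, so $\delta(\lhd)\le k$. The row of $x$ in $R\,;\lhd$ is $A_x\cup B_x$, where
$$A_x=\{y\in Y\mid\exists z\in Y:\ R(x,z),\ z\lhd y\},\qquad B_x=\{y\in Y\mid\exists z\in X:\ R(x,z),\ z\lhd y\}.$$
The set $A_x$ is determined by the row of $x$ in $R$. The set $B_x$ is a union of rows of $\lhd$. These rows form a finite chain, so $B_x$ is empty or is one of them.

Depending on $\lhd$, all these sets are final segments of $Y$, or all are initial segments. Hence $A_x\cup B_x$ equals $A_x$ or $B_x$. There are therefore at most $\delta(R)+k$ distinct rows, and they form a chain. The column of $y$ is determined by how many of these rows contain $y$, which gives at most $\delta(R)+k+1$ columns.

For $\lhd\,;R$, exchange rows and columns. ∎

Let $\mathrm{Aux}(\varphi)$ consist of the following relations:

- the subformulas of $\varphi$;
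- for each regular expression $r$ of $\varphi$ and each state $q$ of its NFA, the relation $r_q$ of intervals accepted from $q$;
- the successor relation $\mathit{succ}$, if $\varphi$ contains a regular expression.

**Theorem 7 (Exponential-width property).** Suppose an interval model has a $k$-code on a tree $\tau$, where $k\ge2$. Then $(T,\mathrm{Aux}(\varphi))$ has a $K$-code on $\tau$, where $K=k^{O(|\varphi|^2)}$.

*Proof.* Let $(X,Y)=(T_e,T_{\bar e})$ for an arc $e$. The order and all letters have $\delta\le k$.

Consider a regular expression $r$. The row of $x$ in $\le$ is empty, or has a least element $x^+$, by local finiteness. In the first case the row of $x$ in $r$ is empty. In the second it is determined by $x^+$ and the set of NFA states reached on the points from $x$ to $x^+-1$. Columns are treated symmetrically, reading the NFA backwards. Thus
$$\delta(r)\le k\,2^{2|r|}\le k^{3|r|},$$
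and the same bound holds for each $r_q$. Also $\delta(\mathit{succ})\le2k$.

We have $\delta(\neg\psi)\le k\,\delta(\psi)$ and $\delta(\psi\wedge\psi')\le\delta(\psi)\delta(\psi')$. By Lemma 6, applying any modality to $\psi$ gives a relation with
$$\delta\le k(\delta(\psi)+k+1)\le k^3\delta(\psi).$$
By induction, $\delta(\psi)\le k^{3|\psi|}$ for every subformula $\psi$.

The $e$-equivalence class of $x$ with respect to $\mathrm{Aux}(\varphi)$ is determined by its rows for $(T_e,T_{\bar e})$ and its columns for $(T_{\bar e},T_e)$. There are $O(|\varphi|)$ relations, so there are $k^{O(|\varphi|^2)}$ classes. Proposition 2 applies. ∎

## 4 2EXPTIME-membership of MC for HS

**Theorem 8.** Let $\mathcal S$ be an interval system of width $k$ with $d$ priorities, let $\varphi$ be an HS formula, and put $n=|\varphi|+|P|$. If $\varphi$ contains regular expressions, assume that the executions are locally finite. Whether $\mathcal S\models\varphi$ can be decided in time
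$$\bigl(|\mathcal S|\cdot2^{k^{O(n^2)}}\bigr)^{O(d)}.$$
If $\mathcal S$ is linear, it can be decided in space $k^{O(n^2)}+|\mathcal S|^{O(1)}$.

The procedure guesses the code provided by Theorem 7 and verifies it. Call a first-order sentence *simple* if it has the form $\forall x\forall y\forall z\,\alpha$ or $\forall x\forall y\exists z\,\alpha$, with $\alpha$ quantifier-free.

**Lemma 9.** One can construct in polynomial time a set of simple sentences stating that the relations of $\mathrm{Aux}(\varphi)$ have their intended meaning. For regular expressions, this assumes local finiteness.

*Proof.* An equivalence $R(x,y)\leftrightarrow\exists z\,\alpha$, possibly with $R$ negated, is a conjunction of two simple sentences. The semantic clauses of the connectives and modalities have this form, as does the definition of $\mathit{succ}$.

For a propositional formula $\beta$, let $\beta(x)$ be its evaluation on the atoms $p(x,x)$. Define $r_q(x,y)$ to be equivalent to
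$$\Bigl(x=y\wedge\bigvee_{(q,\beta,q'),\ q'\text{ final}}\beta(x)\Bigr)\ \vee\ \exists z\Bigl(\mathit{succ}(x,z)\wedge z\le y\wedge\bigvee_{(q,\beta,q')}\bigl(\beta(x)\wedge r_{q'}(z,y)\bigr)\Bigr),$$
where the disjunctions range over transitions. By induction on the length of the interval, this has only the intended solution. Finally, $r$ is the union of the $r_q$ with $q$ initial. ∎

**Lemma 10.** Let $\Psi$ be a finite set of simple sentences over $\sigma$, and put $N=K\,2^{|\sigma|}$. There is a Büchi tree automaton accepting exactly the $K$-codes that represent a model of $\Psi$. The length of its states, and the time needed to check a transition, are polynomial in $N$ and the size of $\Psi$.

*Proof.* Extend the colour of each point $x$ by a component $\lambda(x)$, which the maps $h$ leave unchanged. There are now $N$ colours. The automaton guesses data for each arc. A condition is *local* if it involves only the arcs at one node. Local conditions are checked by keeping the data of one edge in the state.

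*Used colours.* The automaton guesses the sets $U_e=c_e(T_e)$ and requires them to be non-empty. If $e$ leaves a leaf, then $U_e$ must consist of the colour of that leaf. Otherwise it must be the union of the images of the sets on the arcs feeding $e$. Every solution of these local equations contains the true sets.

To exclude spurious colours, consider the arcs directed towards the root. For each colour on such an arc, other than an arc leaving a leaf, the automaton guesses a preimage in the set of a feeding arc. It requires that there be no infinite chain of chosen preimages.

This is a Büchi condition, by the breakpoint construction [14]. The automaton follows the chains of a set of pending colours down the tree. Whenever that set becomes empty, it visits an accepting state and restarts with all current colours. By König's lemma, this happens infinitely often on every infinite branch iff there is no infinite chain.

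The sets directed towards the root are then exact. The remaining sets are exact by induction on depth.

*Consistency.* Whenever $e$ feeds $e'$, $a\in U_e$, and $b\in U_{\bar e'}$, the automaton checks
$$t_e(a,h_{\bar e',\bar e}(b))=t_{e'}(h_{e,e'}(a),b).$$
These local conditions say that all arcs on the path from a leaf $x$ to a leaf $y$ assign the same relations to $(x,y)$. Thus they hold iff the code represents a structure.

*Universal sentences.* Three distinct leaves lie in the three directions from a unique node. Their colours on the arcs entering that node determine all atomic facts about them, and every triple of used colours is realized. Similarly, the atomic facts about two leaves are determined by their colours across an edge separating them, and those about one leaf by its label. Hence $\forall x\forall y\forall z\,\alpha$ is a local condition.

*Existential sentences.* Consider $\forall x\forall y\exists z\,\alpha$. The case $x=y$ is checked at the leaf $x$, using its label and the used colours on the arc entering it.

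For $x\ne y$, the automaton guesses sets $W_e\subseteq U_e\times U_{\bar e}$. The intended meaning of $(a,b)\in W_e$ is that some $x\in T_e$ of colour $a$ has no witness $z\in T_e$, when $y\in T_{\bar e}$ has colour $b$. It checks three local conditions.

1. If $e$ leaves $x$, $b\in U_{\bar e}$, and $z=x$ is not a witness for $y$ of colour $b$, then $(c_e(x),b)\in W_e$.
2. Suppose that $e$ feeds $e'$ at a node $u$, that $b\in U_{\bar e'}$, and that $(a,h_{\bar e',\bar e}(b))\in W_e$. If no used colour in the third direction from $u$ provides a witness, then $(h_{e,e'}(a),b)\in W_{e'}$. At the root there is no third direction.
3. If $e$ enters the leaf $y$ and $(a,b)\in W_e$, then $z=y$ is a witness for $x$ of colour $a$.

By induction along paths from leaves, the least family satisfying 1 and 2 is the intended one. It satisfies 3 iff the sentence holds for all $x\ne y$. Since 3 is inherited by smaller families, some family satisfies all three conditions exactly in that case. ∎

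*Proof of Theorem 8.* Put $\theta=\langle G\rangle\neg\varphi$. Let $\Psi$ contain the sentences of Lemma 9 for $\theta$, the axioms of a linear order, the inclusions $p\subseteq{\le}$, and $\forall x\,\theta(x,x)$.

Construct an automaton that reads a $k$-code and runs $\mathcal S$ on it. On the same tree it guesses a $K$-code for $\mathrm{Aux}(\theta)$, with $K$ as in Theorem 7. Pairing the colours turns the two codes into one $kK$-code, on which it runs the automaton of Lemma 10.

If this automaton accepts, the first code represents an execution in which $\varphi$ fails somewhere. Conversely, every such execution yields an accepting run, by Theorem 7.

Here $N=k^{O(n^2)}$. The product is a parity automaton with $O(d)$ priorities and size $O(d)\cdot|\mathcal S|\cdot2^{k^{O(n^2)}}$. Emptiness of a parity tree automaton of size $m$ with $d$ priorities is decidable in time $m^{O(d)}$ (see [19]). On combs the product is a word automaton. Its emptiness can be checked by guessing a finite run or a lasso, one state at a time, and applying Savitch's theorem. ∎

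In particular, trace-based MC of finite Kripke structures is in EXPSPACE, which matches the lower bound of [5].

**Corollary 11.** Let $\mathcal D$ be an MSO-definable discipline. Then $\mathrm{MC}(\mathcal D)$ is in 2EXPTIME if $\mathcal D$ has bounded treewidth, and in EXPSPACE if it has bounded pathwidth.

*Proof.* Take a binary tree decomposition of a frame, and hang each point as a leaf next to a bag containing it. An edge of the frame that crosses a cut of this tree has an end in a bag at that cut. The graph has degree at most 3, so each cut is crossed by at most $w$ edges, for a constant $w$. A path decomposition gives a comb in the same way.

Each side of a cut is a union of at most $w+1$ intervals and contains at most $w$ ends of crossing actions. By Proposition 2, the frame has a $(2w+1)$-code on this tree. A fixed automaton accepts the codes, or the comb codes, that represent members of $\mathcal D$.

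Allow arbitrary point letters at the leaves, including one for each state of $\mathcal K$. This gives a system of size $2^{O(|P|)}$ and constant width. A formula of polynomial size says that the current interval is the whole frame and that its labels describe an initial path of $\mathcal K$. Make this formula a premise of $\varphi$ and apply Theorem 8. ∎

## 5 EXPSPACE- and 2EXPTIME-hardness of MC for HS

**Theorem 12.** For every discipline $\mathcal D$, the problem $\mathrm{MC}(\mathcal D)$ is EXPSPACE-hard. If $\mathcal D$ has unbounded pathwidth, it is 2EXPTIME-hard.

In this section and the next, $\mathcal K$ generates all words over a finite alphabet. Its MC problem is then complementary to asking whether some labelled frame of $\mathcal D$ satisfies a given formula.

### 5.1 Definable relations

A relation $R$ on points is *definable* if both $R\cap{\le}$ and $R^{-1}\cap{\le}$ are given by formulas. A set $A$ is definable if $A\times T$ is. Steps, actions, and sets specified by point letters are definable.

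We use a point letter to divide a frame into consecutive *blocks*, by marking their first points. Write $x\sim y$ if $x$ and $y$ lie in the same block, and $x\prec y$ if the block of $x$ is earlier. A partial injection $R$ is *coherent* if, for each block, the $R$-images of its points lie in a single block.

**Lemma 13.**

1. Definable relations are closed under Boolean operations, converse, and composition on either side with $<,\le,>,\ge,\prec,\succ$. Their domains and ranges are definable, and their emptiness is expressible.
2. Coherence of a definable partial injection $R$ is expressible. If $R$ is coherent, then $\widehat R={\sim}\,;R\,;{\sim}$ is definable.

Each operation increases formula size by at most a constant factor, and Boolean combinations have additive size.

*Proof.* Let $\rho$ and $\rho'$ define $R\cap{\le}$ and $R^{-1}\cap{\le}$. Boolean operations and converse are immediate, and emptiness is $\neg\langle G\rangle(\rho\vee\rho')$. The two formulas for $R\,;<$ are
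$$\langle B\rangle\rho\vee\langle B\rangle^=(pt\wedge\langle\overline E\rangle\rho')\qquad\text{and}\qquad\langle\overline E\rangle\rho'.$$
The other compositions with the order follow by symmetry and union. We have $\mathrm{dom}(R)\times T=(R\,;\le)\cup(R\,;>)$. Moreover, $x\prec y$ iff $x<z\le y$ for some first point $z$ of a block. Composition with $\prec$ is therefore two compositions with the order, with a restriction to a definable set between them.

For part 2, injectivity of $R$ gives
$$R_1:={\sim}\,;R=(T\times\mathrm{range}(R))\setminus\bigl(({\prec}\,;R)\cup({\succ}\,;R)\bigr).$$
Coherence says that $R_1\cap(R_1\,;\prec)=\emptyset$. When it holds,
$$\widehat R=(\mathrm{dom}(R_1)\times T)\setminus\bigl((R_1\,;\prec)\cup(R_1\,;\succ)\bigr).\qquad∎$$

### 5.2 Proof of Theorem 12

Alternating exponential space equals 2EXPTIME [7]. Consider an alternating machine that uses space $2^n$ on its input, where $n$ is polynomial in the input length. Configurations are words of length $2^n$, with the state recorded at the head position. Every non-halting configuration has successors numbered 0 and 1. Symbol $i$ of successor $j$ is a function $f_j$ of symbols $i-1,i,i+1$, with a fixed symbol beyond the ends. Let $f_2$ return the middle symbol.

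An *active* block lists $2^n$ symbols in order, each followed by its $n$-bit address, and may end with padding. An *idle* block contains only padding.

On a separate track, points carry *source* and *target* marks of types $(j,\kappa)$. Here $j\in\{0,1,2\}$, and $\kappa$ is one of "next point", "previous point", and "other end of the action". Let $R_{j,\kappa}$ send a point with the source mark $(j,\kappa)$ to its $\kappa$-neighbour. This is a definable partial injection. We call its pairs *$j$-links*.

The formula imposes the following requirements.

1. Every block is active or idle.
2. A block has at most one source mark of each type, and at most one target mark altogether. Every source of type $(j,\kappa)$ has a $\kappa$-neighbour, which lies in an active block and carries the target mark $(j,\kappa)$.
3. Some active block without a target mark, the *root*, holds the initial configuration.
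4. Every active block holds an accepting configuration, or has an outgoing 2-link, or is existential and has an outgoing 0-link or 1-link, or is universal and has both.
5. If symbol positions $x,y$ have equal addresses and $\widehat R_{j,\kappa}(x,y)$ holds, then the symbol at $y$ is $f_j$ of the symbols around $x$.

Requirement 2 makes each $R_{j,\kappa}$ coherent. The individual address bits and the neighbouring symbols of a position are definable by regular expressions of size $O(n)$. Equality and increment of addresses are Boolean combinations of these, of polynomial size. By Lemma 13, the whole formula has polynomial size.

Suppose that a labelled frame satisfies the formula. Every block has at most one incoming link, and the root has none. Starting at the root and following the links required by 4 therefore produces a finite tree. By 5, it is an accepting computation tree in which configurations may be repeated. Thus the machine accepts.

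Conversely, suppose that the machine accepts and that $\mathcal D$ has unbounded pathwidth. Put $b=(n+1)2^n$. Divide a long frame into blocks of lengths between $b$ and $2b$, and contract each block. Replacing contracted vertices by their blocks multiplies the size of a bag by at most $2b$. The contracted graphs therefore have unbounded pathwidth too.

A graph of sufficiently large pathwidth contains any given tree as a minor [17]. If the tree has degree at most 3, the graph contains a subdivision of it. Choose a subdivision of the accepting computation tree in one of the contracted graphs. Write its configurations in the corresponding blocks, using 2-links along the subdivided edges, and leave all other blocks idle. The formula is satisfied.

For a deterministic machine, the computation can be written in consecutive blocks of any sufficiently long frame. This proves EXPSPACE-hardness for every discipline. Both complexity classes are closed under complement. ∎

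## 6 Undecidability of MC for unbounded treewidth

**Theorem 14.** If a discipline $\mathcal D$ has unbounded treewidth, then $\mathrm{MC}(\mathcal D)$ is undecidable.

We first extract many disjoint paths in an arrangement that HS can verify. We then use these paths to simulate counters.

### 6.1 Chains and rail systems

An *$m$-chain* consists of disjoint intervals $I_1,\dots,I_m$, each containing $m$ disjoint subintervals $I_{t,1},\dots,I_{t,m}$, such that an action joins $I_{t,j}$ to $I_{t+1,j}$ for all $t<m$ and $j\le m$.

A *rail system* consists of disjoint intervals, called *rails*. Each rail is partitioned into $M$ non-empty subintervals, called *windows*, numbered from left to right or from right to left. *Layer* $t$ is the union of the windows numbered $t$. Two rails are *linked* if every layer contains an action between them. We require the graph of linked rails to be connected.

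An edge is *admissible* if its ends lie in equal or consecutive layers, and on equal or linked rails. A *range* is a set of consecutive layers. Restricting to a range, or merging consecutive layers, produces another rail system.

**Proposition 15.** If $\mathcal D$ has unbounded treewidth, then one of the following holds.

- (i) For every $m\ge2$, some frame of $\mathcal D$ has an $m$-chain.
- (ii) There is $c$ such that, for every $m\ge2$, some frame of $\mathcal D$ has a rail system with at most $c$ rails, $m$ layers, and $m$ vertex-disjoint paths of admissible edges from the first layer to the last.

*Proof.* Suppose that no frame has a $k$-chain, and put $c=(2k^2)^k$.

*Step 1: a system with at least $k^2$ layers has at most $c$ rails.* A path of $k$ linked rails would be a $k$-chain, with windows as subintervals.

Suppose that some rail is linked to $2k^2$ others. Then $k^2$ of them lie on the same side of it. For odd $t$, let $I_t$ consist of $k$ consecutive windows of the given rail. For even $t$, let $I_t$ be the convex hull of $k$ consecutive rails among the $k^2$, with these rails as subintervals. Using disjoint groups for different $t$ gives a $k$-chain.

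The graph of linked rails thus has degree less than $2k^2$ and diameter less than $k$. This gives the bound.

*Step 2: few actions leave a range.* Fix $m\ge2$. A set $Z$ of vertices is *well-linked* if any two subsets of $Z$ of the same size $a$ are joined by $a$ vertex-disjoint paths. A class of unbounded treewidth has arbitrarily large well-linked sets [11]. Call a rail system *rich* if each layer contains at least $2m$ points of one well-linked set.

There are rich one-rail systems with arbitrarily many layers. Let $s\le c$ be the largest number of rails for which this holds in $\mathcal D$. Choose $M_0$ such that no rich system with $s+1$ rails has $M_0$ layers, and put $q=s(s+1)M_0^2$. We claim:

> (∗) In every range of a rich $s$-rail system, fewer than $q$ layers contain an end of an action whose other end lies outside the range.

Otherwise, restrict to the range and choose one such action in each of $q$ layers. The complement of the restricted rails consists of at most $s+1$ intervals. Hence $M_0^2$ of the actions have their inner ends on one rail and their outer ends in one of these intervals. By the Erdős–Szekeres theorem, $M_0$ of the outer ends are monotone in the layer number.

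Merge layers so that each contains one of the corresponding inner ends. The convex hull of the outer ends, divided accordingly, is a new rail linked to an old one. This contradicts the choice of $M_0$.

*Step 3: closing the system.* Call a system *closed* if every edge with an end in a layer other than the first and the last has its other end in the same or an adjacent layer. Restriction and merging preserve closedness. We show that there are closed rich $s$-rail systems with any number $M\ge3$ of layers.

Suppose that there is none with $M$ layers, and take a rich $s$-rail system with sufficiently many layers. Apply (∗) to the range of all layers. It yields a range $\Gamma_0$ of $(M+2)^{2q}$ layers from which no action leaves the system.

The *length* of an action is the difference between the layer numbers of its ends. Every subrange of $\Gamma_0$ with $MD$ layers contains an end of an action of length greater than $D$. Otherwise, restricting to it and merging its layers in groups of $D$ would give a closed system.

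We construct ranges $\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_{2q}$, where $\Gamma_j$ has $D_j=(M+2)^{2q-j}$ layers. Among the middle $MD_j$ layers of $\Gamma_{j-1}$, choose a layer $t_j$ containing an end of an action of length greater than $D_j$. Let $\Gamma_j$ consist of the $D_j$ layers next to $t_j$ in the direction of the other end.

The layers $t_j\in\Gamma_{j-1}\setminus\Gamma_j$ are distinct, and each chosen action has its ends on opposite sides of $\Gamma_{2q}$. At least $q$ of the $t_j$ lie on the same side. The range of all layers on that side contradicts (∗).

*Step 4: linking the rails.* Take a closed rich system with sufficiently many layers, and treat each pair of rails in turn. With $M^2$ layers available, divide them into $M$ groups of $M$. If every group contains an action between the two rails, merge each group, so that the rails become linked. Otherwise, restrict to a group containing no such action.

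Both operations preserve the outcome for earlier pairs. We obtain a closed rich system with $2m-1$ layers in which any two rails joined by an action are linked.

*Step 5: finding the paths.* By richness, there are $2m$ disjoint paths from layer $m$ to layer 1. Follow each until it first meets layer 1 or layer $2m-1$. Each edge traversed has an end in an inner layer. It is therefore admissible, by closedness, Step 4, and the fact that a step from an inner layer stays on its rail.

At least $m$ of the paths reach the same extreme layer. Keep their parts from the last visit to layer $m$ onwards, and restrict to the $m$ layers they cross. This proves (ii). ∎

### 6.2 Proof of Theorem 14

We use finite automata with three *integer* counters, initially zero. Each transition performs $\mathrm{inc}\,\gamma$, $\mathrm{dec}\,\gamma$, or $\mathrm{zero}\,\gamma$ on a counter $\gamma$. Only the last operation can block: it requires the value zero.

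Given a two-counter Minsky machine, replace each decrement of a positive counter $\gamma$ by
$$\mathrm{dec}\,\gamma;\ (\mathrm{dec}\,\gamma;\mathrm{inc}\,3)^*;\ \mathrm{zero}\,\gamma;\ (\mathrm{inc}\,\gamma;\mathrm{dec}\,3)^*;\ \mathrm{zero}\,3.$$
If counter 3 is zero, this can be completed exactly when $\gamma$ is positive, and its effect is to subtract one from $\gamma$. At the halting state, empty both counters and test them for zero.

The resulting automaton has an accepting run iff the Minsky machine halts. In that case it has one in which the counters stay non-negative and end at zero.

A *corridor* is a sequence of disjoint layers $L_1,\dots,L_m$, each a union of $s$ blocks numbered $1,\dots,s$, together with a set of admissible edges. Every admissible edge that meets a layer must join equal or consecutive layers. A *run labelling* of a corridor satisfies three requirements.

- **(R1)** All blocks of $L_t$ carry the same transition $d_t$ and the same number $i_t\in[1,s]$. The sequence $d_1\cdots d_m$ leads from the initial state to the final state.
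- **(R2)** For each counter $\gamma$, some admissible edges are directed and marked $\gamma$. At each point of the corridor, the out-degree and in-degree for $\gamma$ are equal, with the following exception. If $d_t$ is $\mathrm{inc}\,\gamma$ (respectively, $\mathrm{dec}\,\gamma$), then at exactly one point of block $i_t$ of $L_t$ the out-degree is larger (respectively, smaller) by one.
- **(R3)** If $d_t$ is $\mathrm{zero}\,\gamma$, then no edge marked $\gamma$ meets $L_t$.

*A run labelling describes an accepting run.* Sum out-degree minus in-degree over $L_1\cup\dots\cup L_{t-1}$. By (R2), the result is the value of $\gamma$ before transition $t$. It is also the net number of $\gamma$-edges leaving this set. All edges crossing its boundary meet $L_t$, so the value is zero whenever $d_t$ tests it.

*A halting machine gives a run labelling.* Take an accepting run of length $m$ whose counters stay non-negative and end at zero. Suppose that a corridor of $m$ layers is crossed by $m$ disjoint paths of admissible edges.

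Match each increment, at a time $t$, with a decrement of the same counter at a time $t'>t$, with no zero test of that counter between them. Give each matched pair its own crossing path. On that path, take the segment from the last visit to $L_t$ before the first visit to $L_{t'}$, up to that first visit. The segment stays in $L_t,\dots,L_{t'}$. Marking these segments, and choosing the numbers $i_t$ according to their ends, satisfies (R1)–(R3).

It remains to express the existence of a corridor with a run labelling. Each point has at most three incident edges, so edge marks can be stored as point letters at both ends. By Lemma 13, (R2) and (R3) are expressible once admissibility is definable. We distinguish the two cases of Proposition 15.

*Case (i).* The labels designate active blocks and a set $R$ of directed actions between them. Require that $R$ and $R^{-1}$ be coherent, and that some active block have no incoming $R$-action. The admissible edges are the $R$-actions and the steps within active blocks.

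Following $R$ from such a block never repeats a block, by coherence of $R^{-1}$. It therefore yields a corridor with $s=1$. To express (R1), require compatible transitions along $R$, an initial transition in active blocks with no incoming $R$-action, and a final transition in active blocks with no outgoing one. Impose (R2) and (R3) on all active blocks.

An $m$-chain provides such a corridor with $m$ disjoint crossing paths. Path $j$ uses the actions between the subintervals $I_{t,j}$ and the steps inside them.

*Case (ii).* The formula is a finite disjunction over the number $s\le c$ of rails, their orientations, and a connected graph on $[1,s]$. The labels designate $s$ disjoint intervals, each a union of blocks.

For each edge $\{a,b\}$ of the graph, with $a<b$, they also designate a set $Y$ of actions directed from rail $a$ to rail $b$. Require that each block of these two rails contain exactly one end of a $Y$-action. Require further that $Y$ be increasing if the orientations agree, and decreasing otherwise. These two conditions are, respectively,
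$$Y\cap({<}\,;Y\,;<)=\emptyset\qquad\text{and}\qquad Y\cap({<}\,;Y\,;>)=\emptyset.$$
All rails then have the same number of blocks, and $Y$ joins blocks with the same index. Blocks with the same index form a layer.

An edge within one rail is admissible iff it belongs to neither ${\prec}\,;\prec$ nor ${\succ}\,;\succ$. An edge from rail $a$ to rail $b$ is admissible iff it belongs to neither $\widehat Y\,;\prec\,;\prec$ nor $\widehat Y\,;\succ\,;\succ$. No other edges are admissible. Thus admissibility is definable and we obtain a corridor.

Requirement (R1) is expressed by equality of labels along the sets $Y$ and a regular condition on rail 1. Proposition 15(ii) supplies the crossing paths.

In either case, we compute from the Minsky machine a formula that holds in some labelled frame of $\mathcal D$ iff the machine halts. The choice of case and the constant $c$ depend only on $\mathcal D$. ∎

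## 7 Conclusions and future work

Under the trace-based semantics, full HS admits elementary MC whenever the executions have bounded width, whether or not interval labels are determined by states. For systems of actions, pathwidth and treewidth determine the exact complexity. The lower bounds do not require the discipline to be MSO-definable.

Two questions lie outside these results. The first is the classification of arbitrary labellings, in which a point may be an endpoint of unboundedly many labelled intervals. Theorem 8 covers those of bounded width, but we have proved a converse only for actions. The second is the complexity of full HS under the state-based semantics. There the possible extensions of an interval are not linearly ordered, so Lemma 6 does not apply.
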